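\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\d}{{\rm d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}(\mathbb{C})}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}[1]{{\rm (D}_{#1}{\rm )}}

\begin{document}

\title[Liquid and crystalline zeros of random polynomials]{On liquid and crystalline zeros of random polynomials: global laws, heavy tails and sharp moment conditions}
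\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of $P_n(z)=\sum_{k=0}^n b(k)\xi_kz^k$, where $b$ is regularly varying with index $\alpha$ and the $\xi_k$ are independent copies of a nondegenerate complex random variable $\xi$. For centered $\xi$ of finite variance, Kabluchko, Khoruzhenko and Marynych found a transition at $\alpha=-1/2$ from liquid to crystalline patterns of zeros in finitely many microscopic windows. We extend the transition to every tail index $p\in(0,2]$, where it occurs at $\alpha=-1/p$, and show that it governs all but $o(n)$ zeros of a single polynomial. This proves the three radial laws predicted by these authors. In each phase we find the necessary and sufficient condition for almost sure convergence. It is $\E|\xi|^2<\infty$ in the liquid phase, and it is strictly stronger in the crystalline phases. For $\alpha>-1/2$ and arbitrary $\xi$, the proportion of zeros in the unit disk converges almost surely if and only if $\E|\xi|^2<\infty$. It converges in probability to a constant if and only if the truncated second moment of $\xi$ is slowly varying.
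\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random polynomials with regularly varying coefficients.}
Let $\xi,\xi_0,\xi_1,\ldots$ be independent identically distributed complex random variables which are not a.s.\ constant. Let $b$ be regularly varying at infinity with index $\alpha\in\R$, with $b(0)\geq0$ and $b(k)>0$ for $k\geq1$. We consider
$$
P_n(z):=\sum_{k=0}^nb(k)\xi_kz^k
$$
and write $\nu_n(r)$ for the number of zeros of $P_n$ in $\{|z|\leq r\}$. For $0<p\leq2$, condition $\D{p}$ means the following.
\begin{itemize}
\item If $p<2$, then $x\mapsto\P\{|\xi|>x\}$ is regularly varying at infinity with index $-p$.
\item If $p=2$, then $x\mapsto\E[|\xi|^2\1_{\{|\xi|\leq x\}}]$ is slowly varying at infinity.
\end{itemize}
Every law of finite variance satisfies $\D{2}$. The condition involves only $|\xi|$, so it requires no centering, symmetry or smoothness.

\subsection{Motivation and background.}
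Bogomolny, Bohigas and Leboeuf~\cite{BBL} conjectured that a passage from lattice-like to disordered zeros is a general feature of random polynomials. Kabluchko, Khoruzhenko and Marynych~\cite{KKM} confirmed this for $P_n$ when $\E\xi=0$ and $\E|\xi|^2<\infty$. They found the limit in distribution of $P_n$ in windows of size $1/n$ placed at finitely many fixed angles \cite[Theorems 3.1, 3.6, 3.7, 3.11]{KKM}. For $\alpha>-1/2$ the limit is a nondegenerate Gaussian entire function (the liquid phase). For $\alpha\leq-1/2$ its zeros form a lattice, whose position is universal if $\sum b^2(k)=\infty$ (the weak crystalline phase) and is not universal otherwise (the strong crystalline phase).

Such windows contain a bounded number of the $n$ zeros. For the bulk of the zeros, three radial laws are predicted in \cite[Example 3.5, Remarks 3.10 and 3.16]{KKM}. The first is verified there for isotropic Gaussian coefficients, and the other two are supported by heuristic arguments. Our aim is to describe the bulk and to determine which assumptions on $\xi$ are really needed.

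\subsection{Main findings.}
\begin{enumerate}
\item[(i)] Under $\D{p}$ the same three phases occur, and the critical index is $\alpha_c=-1/p$; see Table~\ref{tab}. We prove this for the empirical distribution of all windows of one polynomial (Theorem~\ref{thm:local}) and at fixed generic angles (Theorem~\ref{thm:fixed}). Thus heavy tails melt the crystal when $-1/p<\alpha\leq-1/2$.
\item[(ii)] The local limits account for all but $o(n)$ zeros (Theorem~\ref{thm:global}). The three predictions of~\cite{KKM} follow. In the crystalline phases, all but $o(n)$ zeros have asymptotically equally spaced neighbours.
\item[(iii)] The convergence is almost sure if and only if the suitably scaled leading coefficient tends to zero a.s.\ (Theorem~\ref{thm:as}). In the liquid phase this means $\E|\xi|^2<\infty$. In the crystalline phases finite variance is not enough. For $\alpha<-1/2$ the exact condition is $\E[|\xi|^2\log^+|\xi|]<\infty$.
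\item[(iv)] For $\alpha>-1/2$ and with no assumption on $\xi$,
$$
\frac{\nu_n(1)}n\to\frac{2\alpha+1}{2\alpha+2}
$$
holds in probability if and only if $\D{2}$ holds, and a.s.\ if and only if $\E|\xi|^2<\infty$ (Theorem~\ref{thm:iff}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{The phases under $\D{p}$. Here $\mathcal L$ is an isotropic $p$-stable L\'evy process (a complex Brownian motion if $p=2$), and $B,\hat B$ are independent copies of $\mathcal L(1)$. The series $\Sigma:=\sum b^2(k)|\xi_k|^2$ is a.s.\ finite if $p\alpha<-1$, and $\Phi_\beta(s):=\int_0^1t^\beta\ee^{st}\d t$.}
\label{tab}
\begin{tabular}{cccc}
\toprule
Condition & Phase & Limiting form & $\lim n^{-1}\E\nu_n(r_n\ee^{s/n})$\\
\midrule
$p\alpha>-1$ & Liquid & $\int_0^1t^\alpha\ee^{ut}\d\mathcal L(t)$ & $\Phi_{p\alpha+1}(ps)/\Phi_{p\alpha}(ps)$\\[1ex]
$p\alpha=-1$, $\Sigma=\infty$ & Weak cryst. & $\hat B+B\ee^u$ & $1/(1+\ee^{-ps})$\\[1ex]
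$\Sigma<\infty$ & Strong cryst. & $P_\infty(\ee^{\ii\psi})+B\ee^u$ & $\int_0^{2\pi}\P\{|P_\infty(\ee^{\ii\psi})|\leq\ee^s|B|\}\frac{\d\psi}{2\pi}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relevant work on random polynomials.}
For Kac polynomials ($b\equiv1$), the mean radial law was found by Shepp and Vanderbei~\cite{SV} in the Gaussian case and by Ibragimov and Zeitouni~\cite{IZ} in stable domains of attraction. Local universality under moment assumptions is studied in~\cite{TV,DNV}. For random signs, Yakir~\cite{Yakir} proved that $\nu_n(1)/n\to1/2$ in probability. The almost sure version is Erd\H os Problem 522. Kawada~\cite{Kawada} proved it, together with the almost sure radial law for Kac polynomials with bounded symmetric or Gaussian coefficients. He also records earlier informal arguments for random signs by Chojecki and by Kwon and Zou. Theorem~\ref{thm:iff} identifies all coefficient laws for which these limits hold. Our results carry no rates, so they do not contain the error bounds and fluctuation theorems of~\cite{Kawada}.

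The classification of phases, the scaling windows and the use of Hurwitz's theorem are taken from~\cite{KKM}; see also~\cite{Shirai}. Freezing the coefficients and randomizing the angle goes back to Salem and Zygmund~\cite{SZ}. Angst and Poly~\cite{AP} used a functional version of this device to count real zeros. Random limits for the empirical distribution of Fourier sums of heavy-tailed variables appear in~\cite{FL,Knight}.

The proofs in~\cite{Yakir,Kawada} rely on integrability estimates for $\log|P_n|$. Our convergence proofs need none. Hurwitz's theorem gives a lower bound for the zero counts, and the bound is exact because it already exhausts the degree. The necessity of $\D{2}$ rests on a deterministic estimate, Lemma~\ref{lem:planted}.

\subsection{Organization of paper.}
Section~\ref{sec:scaling} introduces the normalizations and the limits. Sections~\ref{sec:local} and~\ref{sec:global} treat the local and the global laws. Section~\ref{sec:sharp} gives the necessary and sufficient conditions. Four auxiliary lemmas are proved in the Appendix.

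\subsection{Notation.}
Zeros are counted with multiplicity, and the zero function is deemed to have none. We write $\T=\R/2\pi\Z$, and $\A$ for the space of entire functions with locally uniform convergence. Finite measures carry the weak topology, and $\Longrightarrow$ denotes convergence in distribution. Positive constants $C,c$ may change from line to line.

\section{Scaling windows and limiting functions}\label{sec:scaling}

If $\E|\xi|^2<\infty$, we rescale $\xi$ so that $\E|\xi-\E\xi|^2=1$ and put $h(x):=x^2$. Otherwise we put $h(x):=\E\min(1,x^2|\xi|^2)$. In both cases $h$ is continuous and nondecreasing, $h(x)/x^2$ is nonincreasing, and $\E\min(1,x^2|\xi|^2)\leq Ch(x)$.

We use the following classical facts \cite[VIII.9, XVII.5]{Feller}. Under $\D{p}$ the function $h$ is regularly varying at $0$ with index $p$, and
\begin{equation}\label{eq:tail}
\P\{x|\xi|>1\}/h(x)\to1-p/2,\quad x\to0+.
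\end{equation}
Conversely, if this ratio tends to $0$, then $\D{2}$ holds. Under $\D{p}$, Potter's bound \cite[Theorem 1.5.6]{BGT} gives, for fixed $\varepsilon\in(0,p)$ and $x_0>0$,
\begin{equation}\label{eq:potter}
h(\lambda x)\leq C\max(\lambda^{p-\varepsilon},\lambda^{p+\varepsilon})h(x),\quad 0<x\leq x_0,\ \lambda>0.
\end{equation}

Assume $\D{p}$. We define the phase, a normalization $c_n$ and a measure $\Lambda$ on $[0,1]$ as follows.
\begin{itemize}
\item {\bf Liquid phase:} $p\alpha>-1$. Here $nh(b(n)/c_n)=1$ and $\Lambda(\d t)=t^{p\alpha}\d t$.
\item {\bf Weak crystalline phase:} $p\alpha=-1$ and $\sum_kh(b(k))=\infty$. Here $\sum_{k\leq n}h(b(k)/c_n)=1$ and $\Lambda=\delta_0+\delta_1$.
\item {\bf Strong crystalline phase:} $\sum_kh(b(k))<\infty$, which is equivalent to $\sum_kb^2(k)|\xi_k|^2<\infty$ a.s. Here $c_n=1$ and $\Lambda=\delta_1$.
\end{itemize}
In the liquid phase put $r_n:=1$. In the crystalline phases put $r_n:=\ee^{\rho_n/n}$, where $\rho_n\in[1,\log(c_n/b(n))]$ is any solution of
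\begin{equation}\label{eq:rho}
nh(b(n)\ee^{\rho_n}/c_n)=p\rho_n,
\end{equation}
and let $K_n:=\lceil n/\rho_n^2\rceil$. For $h(x)=x^2$ these are the radii of~\cite{KKM}, up to a factor $1+o(1/n)$. Put
$$
v_{n,k}:=b(k)r_n^k/c_n,\qquad y_n:=v_{n,n}.
$$
Let $I_n:=\{K_n,\ldots,n\}$ in the strong crystalline phase, and $I_n:=\{0,\ldots,n\}$ otherwise.

\begin{lemma}\label{lem:weights}
These sequences are well defined for large $n$. We have $\max_{k\in I_n}v_{n,k}\to0$ and $\sum_{k\in I_n}h(v_{n,k})\delta_{k/n}\to\Lambda$. In the liquid phase $\max_{k\leq n}v_{n,k}=O(n^{-c})$. In the crystalline phases $\rho_n\to\infty$, $\rho_n=O(\log n)$, and
$$
\max_{K_n\leq k\leq n}v_{n,k}=O(n^{-c}),\qquad\sum_{k=K_n}^nh(v_{n,k})\delta_{k/n}\to\delta_1.
$$
\end{lemma}

\begin{proof}
The $c_n$ exist by continuity of $h$. In the liquid phase $(c_n)$ is regularly varying with index $\alpha+1/p>\max(\alpha,0)$, which gives the bound on $v_{n,k}$. Moreover, $nh(v_{n,\lceil tn\rceil})\to t^{p\alpha}$. Potter's bounds for $b$ and $h$ dominate the left-hand side by $Ct^{c-1}$, and the convergence to $\Lambda$ follows.

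In the crystalline phases $b(n)\to0$. In the weak phase $c_n\to\infty$, and $c_n\leq n^C$ because $(n+1)h(\sup_kb(k)/c_n)\geq1$. We claim that $\beta_n:=nh(b(n)/c_n)\to0$. In the strong phase $\beta_n\leq C\sum_{k\geq n/2}h(b(k))$. In the weak phase, for every $\varepsilon\in(0,1)$,
$$
1\geq\sum_{\varepsilon n\leq k\leq n}h(b(k)/c_n)\sim\beta_n\log(1/\varepsilon).
$$
This proves the claim. The left-hand side of~\eqref{eq:rho} is therefore smaller than the right-hand side at the point $1$. It is larger at the point $\log(c_n/b(n))=O(\log n)$, so $\rho_n$ exists. Since $p\leq p\rho_n\leq\ee^{2\rho_n}\beta_n$, we have $\rho_n\to\infty$. Also $h(y_n)=p\rho_n/n$, whence $y_n=O(n^{-c})$.

Write $v_{n,k}=y_n\frac{b(k)}{b(n)}\ee^{-\rho_n(1-k/n)}$. For $K_n\leq k<n/2$ we have $b(k)/b(n)\leq C\rho_n^C$, so $v_{n,k}\leq Cy_n\ee^{-\rho_n/4}$. By~\eqref{eq:potter} these indices have total mass $O(\rho_n\ee^{-p\rho_n/8})\to0$. For $k=n-\tau n/\rho_n\geq n/2$ we have $v_{n,k}\leq Cy_n$. The ratio $h(v_{n,k})/h(y_n)$ is at most $C\ee^{-p\tau/2}$, and it tends to $\ee^{-p\tau}$ locally uniformly in $\tau$. Hence these indices contribute $\delta_1\int_0^\infty p\ee^{-p\tau}\d\tau=\delta_1$.

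Finally, in the weak phase $r_n^k\to1$ uniformly in $k<K_n$. So $v_{n,k}\to0$ uniformly in these $k$, and
$$
\sum_{k<K_n}h(v_{n,k})\sim1-\sum_{k=K_n}^nh(b(k)/c_n)\to1.
$$
Indeed, in the last sum the terms with $k<n/2$ are negligible by the previous paragraph, and the others add up to $O(\beta_n)$. Since $K_n/n\to0$, this gives the atom $\delta_0$.
\end{proof}

We now define the limits. If $p=2$, let $Z$ be the centered Gaussian entire function with
\begin{equation}\label{eq:gauss}
\E[Z(u)\overline{Z(w)}]=\int\ee^{t(u+\overline w)}\Lambda(\d t),\qquad\E[Z(u)Z(w)]=0,
\end{equation}
and put $\Pi:=\varnothing$. If $p<2$, let $\Pi=\{(t_i,x_i)\}$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\Lambda(\d t)\,(1-p/2)px^{-p-1}\d x$. Let $\theta_i$ be independent uniform angles, and put
$$
Z(u):=\sum_ix_i\ee^{\ii\theta_i}\ee^{t_iu}.
$$
In both cases $Z$ is independent of $(\xi_k)$. By the mapping theorem for Poisson processes, or by~\eqref{eq:gauss},
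\begin{equation}\label{eq:stable}
Z(u)\overset{\rm d}=\Big(\int\ee^{pt\Re u}\Lambda(\d t)\Big)^{1/p}Z_*,
\end{equation}
where $Z_*$ is a nondegenerate isotropic $p$-stable variable. It has a bounded positive density, and $\E|\log|Z_*||<\infty$.

In the strong crystalline phase let $H(\psi):=P_\infty(\ee^{\ii\psi})=\sum_{k\geq0}b(k)\xi_k\ee^{\ii k\psi}$, the series converging in $L^2(\T)$ a.s. As the boundary value of a nonzero function in the Hardy space, $H$ is nonzero almost everywhere. In the other phases put $H:=0$. Let $\Psi$ be uniform on $\T$ and independent of everything else, and let
$$
F:=H(\Psi)+Z,\qquad M:=\text{the conditional law of }(\Psi,F)\text{ given }(\Pi,H).
$$
In the crystalline phases $F(u)=A+B\ee^u$ with $A,B\neq0$ a.s. Given $(\Pi,H)$, the variable $B$ is rotation invariant and independent of $(\Psi,A)$.

\section{Zeros in microscopic windows}\label{sec:local}

Put
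$$
F_{n,\psi}(u):=c_n^{-1}P_n(r_n\ee^{\ii\psi+u/n}),\qquad M_n:=\int_\T\delta_{(\psi,F_{n,\psi})}\frac{\d\psi}{2\pi}.
$$
The random probability measure $M_n$ on $\T\times\A$ records all windows of the polynomial $P_n$.

\begin{theorem}\label{thm:local}
Assume $\D{p}$. Then $M_n\Longrightarrow M$. If $p=2$, then $M_n\to M$ in probability.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Assume $\D{p}$. Suppose that $p<1$, or that $p>1$ and $\E\xi=0$, or that $\xi$ is symmetric. If $\psi_1,\ldots,\psi_m,2\pi$ are linearly independent over $\mathbb Q$, then
$$
(F_{n,\psi_j})_{j\leq m}\Longrightarrow(H(\psi_j)+Z_j)_{j\leq m}
$$
on $\A^m$. Here $Z_1,\ldots,Z_m$ are conditionally independent copies of $Z$ given $\Pi$, independent of $(\xi_k)$, and in the strong crystalline phase the series $H(\psi_j)$ converge in probability.
\end{theorem}

\begin{rem}
By Hurwitz's theorem, both statements carry over to the point processes of zeros. For $p=2$ distinct windows are asymptotically independent given $H$. For $p<2$ they share the large coefficients, which $\Pi$ records.
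\end{rem}

We work in the Hilbert space $\Hi$ of entire functions with $\|f\|^2:=\sum_j|f^{(j)}(0)|^2/j!<\infty$. It embeds continuously in $\A$, and its balls are relatively compact there. Put $e_t(u):=\ee^{tu}$. The map $t\mapsto e_t$ is Lipschitz on $[0,1]$, and $\|e_t\|^2\leq3$.

For $f:\T\to\Hi$ let $\|f\|_2^2:=\E\|f(\Psi)\|^2$, and let $M[f]$ be the law of $(\Psi,f(\Psi))$. In both definitions only $\Psi$ is averaged. Let $d$ be the bounded Lipschitz metric. For $t_k\in[0,1]$ we have, using Parseval's identity for the second bound,
\begin{equation}\label{eq:parseval}
d(M[f],M[g])\leq\int_\T\min(2,\|f-g\|)\frac{\d\psi}{2\pi}\leq\|f-g\|_2,\quad\Big\|\sum_ka_k\ee^{\ii k\psi}e_{t_k}\Big\|_2^2\leq3\sum_k|a_k|^2.
\end{equation}
Put
$$
S_n[\xi](\psi):=\sum_{k\in I_n}v_{n,k}\xi_k\ee^{\ii k\psi}e_{k/n},\qquad H_n(\psi):=\sum_{k\leq n,\ k\notin I_n}b(k)\xi_k\ee^{\ii k\psi}.
$$
Thus $H_n=0$ outside the strong crystalline phase. In the crystalline phases
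\begin{equation}\label{eq:head}
\max_{k<K_n}\|r_n^ke_{k/n}-1\|\to0.
\end{equation}
Hence, in all phases, $\|H_n-H\|_2\to0$ and $\|F_{n,\cdot}-H_n-S_n[\xi]\|_2\to0$ a.s. For Theorem~\ref{thm:local} it suffices to study $M[H_n+S_n[\xi]]$. Note that $H_n$ is independent of $S_n[\xi]$. The proofs below remain valid when $H_n$ and $H$ are replaced by $0$.

\subsection{Case $p=2$: Gaussian limits}
We use Talagrand's inequality in the form of \cite[Theorem 2.1.13]{Tao}. If $X$ has independent complex coordinates of modulus at most $\gamma$, and $G$ is convex and $1$-Lipschitz, then $\P\{|G(X)-\E G(X)|\geq t\}\leq C\exp(-ct^2/\gamma^2)$ with absolute constants.

\begin{lemma}\label{lem:gauss}
For every $n$ let $(\eta_{n,k})_k$ be finitely many independent centered variables with $|\eta_{n,k}|\leq\gamma_n\to0$. Let $t_{n,k}\in[0,1]$ satisfy $\sum_k\E|\eta_{n,k}|^2\delta_{t_{n,k}}\to\Lambda'$, and put $T_n(\psi):=\sum_k\eta_{n,k}\ee^{\ii k\psi}e_{t_{n,k}}$. Let $X_n$ be a random element of $L^2(\T)$, independent of $(\eta_{n,k})_k$, such that $M[X_n]\to Q$ a.s.

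Then $M[X_n+T_n]$ converges in probability to the law of $(\Psi,X+Z')$. Here $(\Psi,X)$ has the possibly random law $Q$, and $Z'$ is an independent Gaussian function satisfying~\eqref{eq:gauss} with $\Lambda'$. If $\gamma_n^2\log n\to0$, the convergence is almost sure.
\end{lemma}

\begin{proof}
The norm $(\sum_k|\eta_{n,k}|^2)^{1/2}$ has bounded mean. By Talagrand's inequality it is also eventually bounded a.s.\ when $\gamma_n^2\log n\to0$. The Taylor polynomials of $e_t$ converge to $e_t$ in $\Hi$ uniformly in $t\in[0,1]$. By~\eqref{eq:parseval} we may therefore project everything onto the finite-dimensional space $V$ of polynomials of a fixed degree.

Let $\chi\geq0$ be continuous on $\T$, and let $g$ be convex and Lipschitz on $V$. By~\eqref{eq:parseval},
$$
\Xi_n:=\int_\T\chi(\psi)g(X_n(\psi)+T_n(\psi))\frac{\d\psi}{2\pi}
$$
is a convex function of $(\eta_{n,k})_k$, with a Lipschitz constant depending only on $\chi$ and $g$. Hence
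$$
\P\{|\Xi_n-\E[\Xi_n|X_n]|>\varepsilon\}\leq C\exp(-c\varepsilon^2/\gamma_n^2).
$$

The Hermitian covariance of $T_n(\psi)$ does not depend on $\psi$ and converges to that of $Z'$. The entries of the pseudo-covariance are trigonometric polynomials in $\psi$ with squared $L^2$-norm at most $C\sum_k(\E|\eta_{n,k}|^2)^2=O(\gamma_n^2)$. So every subsequence has a further subsequence along which Lindeberg's theorem gives $T_n(\psi)\Longrightarrow Z'$ for almost every $\psi$. Second moments are bounded, so the Wasserstein distance $W_1$ between the laws of $T_n(\psi)$ and $Z'$ tends to $0$ in $L^1(\T)$. Thus $\E[\Xi_n|X_n]$ differs by a deterministic $o(1)$ from
$$
\int\chi(\psi)\,\E g(x+Z')\,M[X_n](\d\psi,\d x).
$$

Every $g\in C_c^\infty(V)$ is a difference of two convex Lipschitz functions, as one sees by adding a large multiple of $(1+\|x\|^2)^{1/2}$. For such $g$ the last integral converges to the same integral against $Q$. Countably many pairs $(\chi,g)$ determine weak convergence. The Borel--Cantelli lemma gives the last assertion.
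\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $p=2$]
{\sc Finite variance.} Fix $T>0$ and write $\xi=\E\xi+\xi'+\xi''$, where $\xi'$ and $\xi''$ are the centered versions of $\xi\1_{\{|\xi|\leq T\}}$ and $\xi\1_{\{|\xi|>T\}}$. Put $s_T^2:=\E|\xi'|^2$. We claim that
\begin{equation}\label{eq:bounded}
M[H_n+S_n[\xi']]\to\text{the law of }(\Psi,H(\Psi)+s_TZ)\text{ given }H,\quad\text{a.s.}
\end{equation}
In the liquid and strong crystalline phases this is Lemma~\ref{lem:gauss} with $X_n=H_n$ and $\gamma_n=O(n^{-c})$.

In the weak phase $c_n^2=\sum_{k\leq n}b^2(k)$. Put $X_n:=c_n^{-1}\sum_{k<K_n}b(k)\xi_k'\ee^{\ii k\psi}$. By~\eqref{eq:head}, $X_n$ differs from the part $k<K_n$ of $S_n[\xi']$ by $o(1)$ in $\|\cdot\|_2$. Let $m_j$ be the least $m$ with $c_m\geq j$. Then $c_{m_j}\sim j$, since $b(k)$ is bounded. Apply Lemma~\ref{lem:gauss}, with index $j$ and $\gamma_j=O(1/j)$, to
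$$
X^{(j)}:=c_{m_j}^{-1}\sum_{k\leq m_j}b(k)\xi_k'\ee^{\ii k\psi}.
$$
It shows that $M[X^{(j)}]$ converges a.s.\ to the law of $(\Psi,s_T\hat B)$, where $\hat B$ is an independent standard complex Gaussian variable. Let $j(n)$ be the largest $j$ with $m_j<K_n$. Lemma~\ref{lem:weights} gives $c_{K_n-1}\sim c_n$, so $c_{m_{j(n)}}\sim c_n$. As $\xi'$ is bounded, $\|X_n-X^{(j(n))}\|_2\to0$. A second application of Lemma~\ref{lem:gauss}, to $X_n$ and the terms with $k\geq K_n$, proves~\eqref{eq:bounded}.

Next we dispose of the mean. Put $a_k:=v_{n,k}e_{k/n}\1_{\{k\in I_n\}}$. Then
$$
\|(1-\ee^{\ii\psi})S_n[1]\|_2^2=\sum_k\|a_k-a_{k-1}\|^2\to0,
$$
because $b(k)/b(k-1)\to1$, $r_n\to1$, $\max_{I_n}v_{n,k}\to0$ and $\sum_{I_n}v_{n,k}^2=O(1)$. So $S_n[1]\to0$ in measure on $\T$. By~\eqref{eq:parseval} we conclude that, a.s.,
\begin{equation}\label{eq:finite}
d(M_n,M)\leq o(1)+C|1-s_T|+\Big(3\sum_{k\in I_n}v_{n,k}^2|\xi_k''|^2\Big)^{1/2}.
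\end{equation}
The last sum has mean at most $C\E|\xi''|^2$. Letting $T\to\infty$ gives convergence in probability.

\smallskip\noindent
{\sc Infinite variance.} By~\eqref{eq:tail} and Lemma~\ref{lem:weights}, $\sum_{k\in I_n}\P\{v_{n,k}|\xi|>\gamma\}\to0$ for every fixed $\gamma>0$. The same is true for some sequence $\gamma=\gamma_n\to0$. So we may replace $v_{n,k}\xi_k$ by $\zeta_{n,k}:=v_{n,k}\xi_k\1_{\{v_{n,k}|\xi_k|\leq\gamma_n\}}$. Since $\E|\xi|<\infty$ and $h(x)/x^2\to\infty$ as $x\to0$,
$$
\sum_{k\in I_n}|\E\zeta_{n,k}|^2\leq(\E|\xi|)^2\sum_{k\in I_n}v_{n,k}^2\to0.
$$
By~\eqref{eq:parseval} we may center the $\zeta_{n,k}$. Finally, $0\leq h(v_{n,k})-\E|\zeta_{n,k}|^2\leq\P\{v_{n,k}|\xi|>\gamma_n\}$. Thus Lemma~\ref{lem:gauss} applies with $X_n=H_n$ and $\Lambda'=\Lambda$.
\end{proof}

\subsection{Case $p<2$: Poisson limits}
\begin{proof}[Proof of Theorem~\ref{thm:local} for $p<2$]
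Fix $\gamma>0$. Call $k\in I_n$ \emph{large} if $v_{n,k}|\xi_k|>\gamma$, and let $S_n^\gamma$ be the part of $S_n[\xi]$ coming from the large indices. By~\eqref{eq:parseval},
$$
\E\|S_n[\xi]-S_n^\gamma\|_2^2\leq3\gamma^2\sum_{k\in I_n}h(v_{n,k}/\gamma)\to3\gamma^{2-p}\Lambda([0,1]).
$$
Define $M^\gamma$ like $M$, using only the points with $x_i>\gamma$. Then $d(M^\gamma,M)^2\leq3\sum_{x_i\leq\gamma}x_i^2\to0$ a.s.\ as $\gamma\to0$. By \cite[Theorem 3.2]{Bill} it remains to prove that $M[H_n+S_n^\gamma]\Longrightarrow M^\gamma$.

By~\eqref{eq:tail}, $\P\{v_{n,k}|\xi|>x\}\sim(1-p/2)x^{-p}h(v_{n,k})$ uniformly in $k\in I_n$, for every $x>0$. Lemma~\ref{lem:weights} and the Poisson limit theorem show that the points $(k/n,v_{n,k}|\xi_k|)$, $k$ large, converge in distribution to $\Pi\cap\{x>\gamma\}$. They are independent of $H_n$.

Let $\pi_{n,k}$ be the probability that $k$ is large, and fix $q\in\Z^{J+1}\setminus\{0\}$. The probability that some distinct large indices satisfy $q_0+q_1k_1+\cdots+q_Jk_J=0$ is at most
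$$
\max_k\pi_{n,k}\Big(\sum_k\pi_{n,k}\Big)^{J-1}\to0,
$$
since the relation determines one index from the others. The number of large indices is tight. So the least value of $\max_i|q_i|$ among all such relations tends to infinity in probability.

By Skorokhod's representation theorem we may assume that this convergence, the convergence of the points, and $H_n\to H$ all hold a.s. Fix a realization. For large $n$ there is a fixed number $J$ of large indices $k_1,\ldots,k_J$. Whatever the arguments of the $\xi_k$, every nontrivial Fourier coefficient of the law of
$$
(\Psi,\ k_1\Psi+\arg\xi_{k_1},\ \ldots,\ k_J\Psi+\arg\xi_{k_J})
$$
vanishes for large $n$. So this law tends to the uniform law on $\T^{J+1}$. Approximating $H$ in $L^2$ by continuous functions, we obtain $M[H_n+S_n^\gamma]\to M^\gamma$.
\end{proof}

\subsection{Windows at fixed angles}
\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
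By Karamata's theorem, or by symmetry, each of the three assumptions gives $x|\E[\xi\1_{\{x|\xi|\leq1\}}]|\leq Ch(x)$. Put $\varphi(\zeta):=\E\ee^{\ii\Re(\zeta\xi)}$. Truncation and Chebyshev's inequality yield
\begin{equation}\label{eq:trunc}
|1-\varphi(\zeta)|\leq Ch(|\zeta|),\qquad\P\Big\{\Big\|\sum_ka_k\xi_k\Big\|>1\Big\}\leq C\sum_kh(\|a_k\|),\quad a_k\in\Hi.
\end{equation}
By~\eqref{eq:trunc}, \eqref{eq:potter} and~\eqref{eq:head}, in the strong phase the series $H(\psi_j)$ converges in probability, and the part $k\notin I_n$ of $F_{n,\psi_j}$ converges to it in probability. That part is independent of $S_n:=S_n[\xi]$. In every phase $\|S_n(\psi_j)\|$ is tight by~\eqref{eq:trunc}. It remains to identify the finite-dimensional limits of $(S_n(\psi_j))_{j\leq m}$.

Let $\ell_j$ be finite linear combinations of point evaluations, and put $\lambda_j(t):=\ell_j(e_t)$. For $\theta\in\T^m$ put $w_{n,k}(\theta):=1-\varphi(v_{n,k}\sum_j\ee^{\ii\theta_j}\lambda_j(k/n))$. With $\psi=(\psi_1,\ldots,\psi_m)$,
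$$
\phi_n(\psi):=\E\exp\Big(\ii\Re\sum_j\ell_j(S_n(\psi_j))\Big)=\exp\Big(-\sum_{k\in I_n}w_{n,k}(k\psi)+o(1)\Big).
$$
The Cauchy--Schwarz inequality gives
$$
|\varphi(a)-\varphi(a')|\leq|1-\varphi(a-a')|+2|1-\varphi(a')|^{1/2}|1-\varphi(a-a')|^{1/2}.
$$
Hence $|\varphi(v\zeta)-\varphi(v\zeta')|\leq C|\zeta-\zeta'|^{p/4}h(v)$ for $v\leq1$ and bounded $\zeta,\zeta'$. So the functions $w_{n,k}/h(v_{n,k})$ are uniformly bounded and equicontinuous, and $w_{n,k+1}-w_{n,k}=o(h(v_{n,k}))$ uniformly in $\theta$ as $k,n\to\infty$.

Split $I_n$ into blocks of length $L$. Any fixed number of terms is negligible, and in each remaining block we may freeze $w_{n,k}$. By Weyl's theorem, averages over $L$ consecutive points $k\psi$ converge to the mean over $\T^m$ as $L\to\infty$, uniformly over our family and over the starting point. Therefore $\phi_n(\psi)=\phi_n^*+o(1)$, where
$$
\phi_n^*:=\exp\Big(-\sum_{k\in I_n}\int_{\T^m}w_{n,k}(\theta)\frac{\d\theta}{(2\pi)^m}\Big)
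$$
does not depend on $\psi$. Almost every $\psi\in\T^m$ satisfies the hypothesis, so we may integrate this relation over $\psi$:
$$
\phi_n^*+o(1)=\E\prod_{j=1}^m\int\ee^{\ii\Re\ell_j(f)}M[S_n](\d\psi,\d f)\to\E\prod_{j=1}^m\E[\ee^{\ii\Re\ell_j(Z)}|\Pi].
$$
The limit is given by the proof of Theorem~\ref{thm:local} with $H_n=H=0$.
\end{proof}

\section{Global distribution of zeros}\label{sec:global}

For a zero $z\neq0$ of $P_n$ put $s_z:=n\log(|z|/r_n)$ and $f_z(u):=c_n^{-1}P_n(z\ee^{u/n})$. The measure
$$
\cN_n:=\frac1n\sum_{z\neq0:\,P_n(z)=0}\delta_{(\arg z,\,s_z,\,f_z)}
$$
on $\T\times\R\times\A$ records the position of each zero and the polynomial as seen from it. Fix a continuous compactly supported $\chi\geq0$ with $\int_\R\chi=2\pi$. For a probability measure $Q$ on $\T\times\A$ define a measure $\cN[Q]$ by
$$
\cN[Q](g):=\int\sum_{w:\,f(w)=0}\chi(\Im w)\,g(\psi,\Re w,f(w+\cdot))\,Q(\d\psi,\d f).
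$$
Let $\mu$ be the marginal of $\cN[M]$ on $\R$.

\begin{theorem}\label{thm:global}
Assume $\D{p}$. Then $\cN[M]$ is a.s.\ a probability measure, and
$$
\cN_n\Longrightarrow\cN[M],\qquad n^{-1}\nu_n(r_n\ee^{s/n})\Longrightarrow\mu((-\infty,s]),\quad s\in\R.
$$
The expectations of $n^{-1}\nu_n(r_n\ee^{s/n})$ converge as well. If $p=2$, both limits hold in probability, and they hold a.s.\ whenever $M_n\to M$ a.s. Moreover:
\begin{enumerate}
\item[(i)] In the liquid and weak crystalline phases
\begin{equation}\label{eq:mean}
\E\mu((-\infty,s])=\frac{\int t\ee^{pst}\Lambda(\d t)}{\int\ee^{pst}\Lambda(\d t)},
\end{equation}
and $\mu$ is deterministic if $p=2$.
\item[(ii)] In the crystalline phases $\cN[M]$ is the conditional law, given $(\Pi,H)$, of
$$
\big(\Psi,\ \log|A/B|,\ u\mapsto A(1-\ee^u)\big).
$$
\end{enumerate}
\end{theorem}

For $p=2$ the following corollary is immediate. It contains the three predictions of~\cite{KKM}, without the assumption $\E\xi=0$.

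\begin{corollary}[Radial laws]\label{cor:radial}
Assume $\D{2}$. Then, in probability and uniformly in $s\in\R$,
$$
\frac{\nu_n(r_n\ee^{s/n})}n\to
\begin{cases}
\Phi_{2\alpha+1}(2s)/\Phi_{2\alpha}(2s)&\text{in the liquid phase},\\
\frac12(1+\tanh s)&\text{in the weak crystalline phase},\\
\int_\T\exp(-|P_\infty(\ee^{\ii\psi})|^2\ee^{-2s})\frac{\d\psi}{2\pi}&\text{in the strong crystalline phase}.
\end{cases}
$$
\end{corollary}

Part (ii) and Hurwitz's theorem give the next statement.

\begin{corollary}[Global crystallization]
Assume $\D{p}$ and $\alpha\leq-1/p$. Fix $J\in\mathbb N$ and $\varepsilon\in(0,1)$. Call a zero $z\neq0$ of $P_n$ \emph{regular} if $u\mapsto P_n(z\ee^{u/n})$ has exactly $2J+1$ zeros in $\{|u|\leq(2J+1)\pi\}$, one within $\varepsilon$ of each point $2\pi\ii j$, $|j|\leq J$. Then the number of regular zeros divided by $n$ tends to $1$ in probability.
\end{corollary}

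\begin{proof}[Proof of Theorem~\ref{thm:global}]
{\sc Unfolding.} The zeros of $F_{n,\psi}$ corresponding to $z$ are $w=s_z+\ii n(\arg z-\psi+2\pi l)$, $l\in\Z$. For each of them $F_{n,\psi}(w+\cdot)=f_z$. Integration over $\psi$ gives
$$
\cN[M_n](g)=\frac1n\sum_z\frac1{2\pi}\int_\R\chi(\tau)\,g(\arg z-\tau/n,s_z,f_z)\,\d\tau.
$$
So $\cN[M_n]$ has mass at most $1$, and its bounded Lipschitz distance from $\cN_n$ is $O(1/n)$.

\smallskip\noindent
{\sc Semicontinuity.} Let $g\geq0$ be bounded and continuous. By Hurwitz's theorem, the sum in the definition of $\cN[Q](g)$ is a lower semicontinuous function of $(\psi,f)$. At $f\equiv0$ this is trivial, since the sum vanishes there. By the portmanteau theorem, $Q\mapsto\cN[Q](g)$ is lower semicontinuous.

Consequently the set $\mathfrak M:=\{Q:\cN[Q](1)\leq1\}$ is closed. It contains every $M_n$, so it contains $M$ a.s. If $Q_j\to Q$ in $\mathfrak M$ and $\cN[Q](1)=1$, then semicontinuity for both $g$ and $\sup g-g$ gives $\cN[Q_j](g)\to\cN[Q](g)$. Hence the convergence of $\cN_n$, in each of the stated modes, follows from that of $M_n$ once we show that $\E\cN[M](1)=1$.

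\smallskip\noindent
{\sc The total mass.} In the liquid and weak crystalline phases $F=Z$. By~\eqref{eq:stable},
$$
\E\log|Z(u)|={\rm const}+J(\Re u),\qquad J(s):=\frac1p\log\int\ee^{pst}\Lambda(\d t).
$$
The zero counting measure of $Z$ is $(2\pi)^{-1}\Delta\log|Z|$ in the sense of distributions. By Fubini's theorem its mean has density $(2\pi)^{-1}J''(\Re u)$. Thus $\E\mu(\d s)=J''(s)\d s$. The derivative $J'$ is the right-hand side of~\eqref{eq:mean}. It increases from $0$ to $1$, because the support of $\Lambda$ contains $0$ and $1$. This proves (i) and shows that the mean mass is $1$.

In the crystalline phases the zeros of $F$ are $w\in\log(-A/B)+2\pi\ii\Z$, and $F(w+u)=A(1-\ee^u)$. Given $(\Pi,H,\Psi,A,|B|)$, the argument of $B$ is uniform. So the conditional mean of $\sum_w\chi(\Im w)$ equals $(2\pi)^{-1}\int\chi=1$. This proves (ii), and again the mass is $1$.

In all phases $\E\mu$ has no atoms; in the strong phase this is because $B$ has a density and is independent of $A$. The mass of $\cN_n$ tends to $1$, so the origin carries $o(n)$ zeros. The assertions on $\nu_n$ follow, those on expectations by bounded convergence.
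\end{proof}

\section{Necessary and sufficient conditions}\label{sec:sharp}

\subsection{Almost sure convergence}
Recall that $y_n=b(n)r_n^n/c_n$.

\begin{theorem}\label{thm:as}
Assume $\D{p}$. In each phase the following are equivalent:
\begin{enumerate}
\item[(a)] $\sum_n\P\{y_n|\xi|>1\}<\infty$;
\item[(b)] $\E|\xi|^2<\infty$, and $M_n\to M$ and $\cN_n\to\cN[M]$ a.s.;
\item[(c)] $\nu_n(r_n)/n$ converges a.s.
\end{enumerate}
If they fail, then $\limsup_n\nu_n(r_n\ee^{s/n})/n=1$ a.s.\ for every $s\in\R$.
\end{theorem}

\begin{rem}\label{rem:N}
Let $\E|\xi|^2<\infty$ and $N_n:=y_n^{-2}$. In the liquid phase $N_n=n$. In the crystalline phases $N_n=n/(2\rho_n)$, where $2\rho_n\sim\log(c_n^2/(nb^2(n)))$ is slowly varying and tends to infinity. So $(N_n)$ is regularly varying with index $1$, and the convergence of $\sum_n\P\{|\xi|^2>KN_n\}$ does not depend on $K>0$. Since (a) forces finite variance, it reads as follows:
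$$
\begin{array}{ll}
\E|\xi|^2<\infty&\text{if }\alpha>-1/2,\\[2pt]
\E[|\xi|^2\log^+\log^+|\xi|]<\infty&\text{if }b(k)\sim k^{-1/2},\\[2pt]
\E[|\xi|^2\log^+|\xi|]<\infty&\text{if }\alpha<-1/2.
\end{array}
$$
For every $b$ with $\alpha\leq-1/2$, some law of finite variance violates (a).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Assume (a). Since $h(y_n)\geq c/n$, Lemma~\ref{lem:erickson} gives $\E|\xi|^2<\infty$. By Remark~\ref{rem:N}, Lemma~\ref{lem:slln} applies to $Y_k=|\xi_k''|^2$. Hence~\eqref{eq:finite} yields
$$
\limsup_nd(M_n,M)\leq C|1-s_T|+C(\E|\xi''|^2)^{1/2}\quad\text{a.s.}
$$
Letting $T\to\infty$ and using Theorem~\ref{thm:global}, we obtain (b). The same theorem shows that (b) implies (c).

Suppose that (a) fails. Then $\sum_n\P\{y_n|\xi|>K\}=\infty$ for every $K$, by Remark~\ref{rem:N} or Lemma~\ref{lem:erickson}. In all phases $\sum_{k\leq n}h(v_{n,k})=O(1)$. So for $T\geq1$, by~\eqref{eq:potter},
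$$
\P\Big\{\sum_{k<n}v_{n,k}^2|\xi_k|^2>T\Big\}\leq\sum_{k<n}\E\min(1,v_{n,k}^2|\xi|^2/T)\leq CT^{-p/4}.
$$
Lemma~\ref{lem:leading}, with $T$ arbitrarily large, gives the last assertion. If (c) held, the limit would be $1$. This contradicts Theorem~\ref{thm:global}, because $\E\mu((-\infty,0])<1$.
\end{proof}

\subsection{Case $\alpha>-1/2$: arbitrary coefficients}

\begin{theorem}\label{thm:iff}
Let $\alpha>-1/2$, and let $\xi$ be any complex random variable which is not a.s.\ constant.
\begin{enumerate}
\item[(i)] $\nu_n(1)/n$ converges in probability to a constant if and only if $\D{2}$ holds.
\item[(ii)] $\nu_n(1)/n$ converges a.s.\ if and only if $\E|\xi|^2<\infty$. If $\E|\xi|^2=\infty$, then $\limsup_n\nu_n(1)/n=1$ a.s.
\end{enumerate}
In both cases the limit is $(2\alpha+1)/(2\alpha+2)$, and the liquid radial law of Corollary~\ref{cor:radial} holds in the same mode of convergence.
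\end{theorem}

\begin{proof}
Sufficiency and the last sentence follow from Theorems~\ref{thm:global} and~\ref{thm:as}. For necessity let $\E|\xi|^2=\infty$. We use that $\sum_{k\leq n}b^2(k)\leq Cnb^2(n)$, which holds because $\alpha>-1/2$.

\smallskip\noindent
{\sc Necessity in} (i). Suppose that $\D{2}$ fails. Then there are $\kappa>0$ and a sequence of values $x\to0$ along which $q:=\P\{x|\xi|>1\}\geq\kappa h(x)$. Fix a small $\eta>0$ and put $n:=\lfloor\eta/h(x)\rfloor$. For small $x$ we have $\kappa\eta/2\leq nq\leq\eta$. Let $E_k$ be the event that $k$ is the only index $j\leq n$ with $x|\xi_j|>1$. These events are disjoint, and $\P(E_k)=q(1-q)^n\geq q/2$.

Let $\tilde\xi_0,\ldots,\tilde\xi_n,X$ be independent, where the $\tilde\xi_j$ have the law of $\xi$ given $x|\xi|\leq1$, and $X$ has the law of $\xi$ given $x|\xi|>1$. Given $E_k$, the polynomial $P_n$ is distributed as $R(z)+A_kz^k$, where
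$$
R(z):=\sum_{j\leq n}b(j)\tilde\xi_jz^j,\qquad A_k:=b(k)(X-\tilde\xi_k).
$$
Let $\|R\|_2$ be the Euclidean norm of the coefficients of $R$. Then
$$
\E\|R\|_2^2\leq Cx^{-2}h(x)\,nb^2(n)\leq C\eta\,b^2(n)/x^2.
$$
So with probability at least $1/2$ we have $\|R\|_2\leq C\sqrt\eta\,b(n)/x$. On this event, if $\eta$ is small,
$$
|A_k|\geq b(k)/x-\|R\|_2\geq cb(n)/x,\quad n/8\leq k\leq n.
$$
After rescaling, Lemma~\ref{lem:planted} applies with $\varepsilon=C\sqrt\eta$. For small $\eta$, at least $n/16$ indices $k\in[n/8,n/4]$ give at most $n/3$ zeros in the closed unit disk. At least $n/16$ indices $k\in[3n/4,n]$ give at least $2n/3$ zeros there. Summing over $k$, we get along our sequence
$$
\min\big(\P\{\nu_n(1)\leq n/3\},\ \P\{\nu_n(1)\geq2n/3\}\big)\geq\frac q2\cdot\frac12\cdot\frac n{16}\geq\frac{\kappa\eta}{128}.
$$
This rules out a constant limit.

\smallskip\noindent
{\sc Necessity in} (ii). Fix $\varepsilon>0$. Define $x_n$ by $nh(x_n)=\varepsilon$, and put $w_{n,k}:=x_nb(k)/b(n)$. The probability that $x_n|\xi_k|>1$ for some $k<n$ is at most $\varepsilon$, and
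$$
\E\sum_{k<n}\frac{b^2(k)}{b^2(n)}\min(1,x_n^2|\xi_k|^2)\leq C\varepsilon.
$$
Hence $\P\{\sum_{k<n}w_{n,k}^2|\xi_k|^2>1\}\leq C\varepsilon$. By Lemmas~\ref{lem:erickson} and~\ref{lem:leading}, $\limsup_n\nu_n(1)/n=1$ with probability at least $1-C\varepsilon$, and hence a.s. An almost sure limit would therefore equal $1$. By (i) it would also equal $(2\alpha+1)/(2\alpha+2)$, a contradiction.
\end{proof}

\begin{rem}
Two questions are not treated here. One is the behaviour for $\alpha\leq-1/2$ of laws which satisfy no condition $\D{p}$. The other is the local limit, under infinite variance, at the angles excluded from Theorem~\ref{thm:fixed}.
\end{rem}

\appendix
\section{Auxiliary results}

The first lemma is a variant of the strong law for delayed sums~\cite{Chow}.

\begin{lemma}\label{lem:slln}
Let $h(x)=x^2$ and $N_n=y_n^{-2}$. Let $Y,Y_0,Y_1,\ldots$ be nonnegative i.i.d.\ variables with $\sum_n\P\{Y>N_n\}<\infty$. Then $\limsup_n\sum_{k\in I_n}v_{n,k}^2Y_k\leq C\E Y$ a.s., where $C$ depends only on $b$.
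\end{lemma}

\begin{proof}
Since $N_n\leq n$, we have $\E Y<\infty$. Put $l_j:=\lceil N_{2^j}\rceil\leq2^j$. By Remark~\ref{rem:N}, $l_{j+1}/l_j\to2$ and $\sum_j2^j\P\{Y>l_j\}<\infty$. Cover $[2^j,2^{j+1})$ by at most $2^{j+1}/l_j$ consecutive blocks of $l_j$ integers. Truncate at $l_j$ and apply Chebyshev's inequality. The probability that the sum of the $Y_k$ over one of these blocks exceeds $(\E Y+\varepsilon)l_j$ is then at most $C_\varepsilon2^j\E\min(1,Y^2/l_j^2)$. Since $2^j/l_j^2$ decays geometrically,
$$
\sum_j2^j\min(1,Y^2/l_j^2)\leq C\Big(1+\sum_j2^j\1_{\{l_j<Y\}}\Big),
$$
and the right-hand side has finite mean. So, a.s., all but finitely many blocks have average at most $\E Y+\varepsilon$. The exceptional blocks contribute $o(1)$, because $\max_{I_n}v_{n,k}\to0$.

Define $v_{n,k}$ for $k>n$ by the same formula. A block which meets $[0,n]$ has length at most $CN_n$, and $N_n\log r_n\leq1$. So $v_{n,k}$ varies on it by a bounded factor. Every integer lies in at most two blocks, and $\sum_{k\leq n+CN_n}v_{n,k}^2=O(1)$. Summing over the blocks proves the claim.
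\end{proof}

The next lemma is in essence due to Erickson~\cite{Erickson}.

\begin{lemma}\label{lem:erickson}
Let $\E|\xi|^2=\infty$ and $h(x_n)\geq c/n$ for large $n$. Then $\sum_n\P\{x_n|\xi|>K\}=\infty$ for every $K\geq1$.
\end{lemma}

\begin{proof}
For $\xi\neq0$ put $W:=1/h(1/|\xi|)$, and put $W:=0$ otherwise. The monotonicity of $h(x)$ and $h(x)/x^2$ gives $\min(1,x^2|\xi|^2)\leq h(x)W$. Hence, for every $a>0$,
$$
h(x)\leq a^2x^2+h(x)\E[W\1_{\{|\xi|>a\}}].
$$
As $h(x)/x^2\to\infty$ when $x\to0$, the last expectation is at least $1$ for every $a$. Thus $\E W=\infty$. If $\xi\neq0$ and $x_n|\xi|\leq K$, then $c/n\leq h(K/|\xi|)\leq K^2/W$. So $x_n|\xi|>K$ for all $n<cW/K^2$, apart from a fixed number of initial indices. It remains to take expectations.
\end{proof}

We shall use Jensen's formula in the following form. Let $G\not\equiv0$ be a polynomial and $J(s):=\int_\T\log|G(\ee^{\ii\psi+s/n})|\frac{\d\psi}{2\pi}$. Then the number $\nu$ of zeros of $G$ in $\{|z|\leq\ee^{s/n}\}$ satisfies
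\begin{equation}\label{eq:jensen}
J(s)-J(s-1)\leq\nu/n\leq J(s+1)-J(s).
\end{equation}

\begin{lemma}\label{lem:leading}
Let $w_{n,k}=b(k)r_n^k/d_n$, where $r_n,d_n>0$ are arbitrary. Suppose that, for some $T$ and $\varepsilon$, the events $B_n:=\{\sum_{k<n}w_{n,k}^2|\xi_k|^2\leq T\}$ have probability at least $1-\varepsilon$ for large $n$. Suppose also that $\sum_n\P\{w_{n,n}|\xi|>K\}=\infty$ for every $K$. Then, with probability at least $1-\varepsilon$, $\limsup_n\nu_n(r_n\ee^{s/n})/n=1$ for all $s\in\R$.
\end{lemma}

\begin{proof}
The events $A_n:=\{w_{n,n}|\xi_n|>K\}$ are independent, and $B_n$ is independent of $A_n,A_{n+1},\ldots$. As in the Feller--Chung lemma, we decompose according to the last $A_n$ which occurs and get
$$
\P\Big(\bigcup_{n=N}^{N'}(A_n\cap B_n)\Big)\geq(1-\varepsilon)\,\P\Big(\bigcup_{n=N}^{N'}A_n\Big).
$$
So $A_n\cap B_n$ occurs infinitely often with probability at least $1-\varepsilon$. By monotonicity in $K$, this holds for all $K$ simultaneously.

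On $A_n\cap B_n$ apply~\eqref{eq:jensen} to $G(z)=P_n(r_nz)/d_n$, whose leading coefficient $a$ satisfies $|a|>K$. We have $J(s)\geq\log|a|+s$. By Parseval's identity and concavity of the logarithm, $J(s-1)\leq\frac12\log(|a|^2\ee^{2(s-1)}+T\ee^{2|s-1|})$. Thus
$$
\nu_n(r_n\ee^{s/n})/n\geq1-\tfrac12\log(1+T\ee^{4|s-1|}K^{-2}).
$$
Now let $K\to\infty$.
\end{proof}

The last lemma replaces Rouch\'e's theorem when a monomial dominates only in $L^2$.

\begin{lemma}\label{lem:planted}
There is an absolute constant $C$ with the following property. Let $R$ be a polynomial of degree at most $n$ whose coefficients have Euclidean norm at most $\varepsilon<1$. Let $\mathcal K\subset\{0,\ldots,n\}$, and let $|A_k|\geq1$ for $k\in\mathcal K$. Then, for all but at most $C\varepsilon n$ indices $k\in\mathcal K$, the number of zeros of $R(z)+A_kz^k$ in the closed unit disk differs from $k$ by at most $C\varepsilon n$.
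\end{lemma}

\begin{proof}
Let $J_k$ be the function in~\eqref{eq:jensen} for $G_k(z):=z^k+R(z)/A_k$. Then
$$
J_k(\pm1)\leq\log(\ee^{\pm k/n}+\ee\varepsilon)\leq\pm k/n+C\varepsilon.
$$
By~\eqref{eq:jensen} it suffices to show that $J_k(0)\geq-C\varepsilon$ for all but $C\varepsilon n$ indices.

For $j=1,\ldots,n$ put $g_{j,k}(u):=G_k(\ee^{(2\pi\ii j+u)/n})$ and
$$
U_j:=\max_{|u|\leq5}|R(\ee^{(2\pi\ii j+u)/n})|,\qquad m_{j,k}:=\max_{|u|\leq1}|g_{j,k}(u)|.
$$
Cauchy's formula on $|u|=6$ and the discrete Parseval identity give $\sum_jU_j^2\leq Cn\varepsilon^2$. Hence $\sum_jU_j\leq Cn\varepsilon$. Call $j$ \emph{bad} if $U_j>1/2$; there are at most $Cn\varepsilon^2$ bad indices. We have
$$
J_k(0)=\frac1n\sum_{j=1}^nL_{j,k},\qquad L_{j,k}:=\frac1{2\pi}\int_{-\pi}^\pi\log|g_{j,k}(\ii\tau)|\,\d\tau.
$$
If $j$ is not bad, then $L_{j,k}\geq\log(1-U_j)\geq-2U_j$.

Let $j$ be bad. The function $\log((\ee^5+U_j)/|g_{j,k}|)$ is nonnegative and superharmonic in $|u|<5$. For any such function, the mean over the segment $[-\ii\pi,\ii\pi]$ is at most $C$ times the minimum over $|u|\leq1$. Indeed, by the Riesz decomposition it suffices to consider positive harmonic functions and Green functions. Harnack's inequality covers the former, and also the latter when the pole lies outside $|u|\leq4$. For the remaining poles the mean is bounded above and the minimum is bounded below. Since $\ee^5+U_j\leq CU_j$, we get $L_{j,k}\geq-C(U_j+\log^+(1/m_{j,k}))$. Altogether,
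\begin{equation}\label{eq:Jk}
J_k(0)\geq-C\varepsilon-\frac Cn\sum_{j\text{ bad}}\log^+(1/m_{j,k}).
\end{equation}

Fix $j$, and suppose that $m_{j,k},m_{j,k'}\leq\delta$ with $|A_k|\geq|A_{k'}|$. The polynomial $R$ cancels in the difference
$$
A_kg_{j,k}(u)-A_{k'}g_{j,k'}(u)=a\ee^{ku/n}-a'\ee^{k'u/n},\qquad|a|=|A_k|.
$$
This difference is at most $2\delta|a|$ in modulus on the unit disk, and therefore so are its value and its derivative at $0$. It follows that $|k-k'|\leq4\delta n$. Thus the $i$-th smallest of the numbers $m_{j,k}$, $k\in\mathcal K$, is at least $(i-1)/(4n)$.

For every bad $j$ discard one index $k$ minimizing $m_{j,k}$. This removes at most $Cn\varepsilon^2$ indices. Summing over the others, we obtain
$$
\sum_k\sum_{j\text{ bad}}\log^+(1/m_{j,k})\leq Cn\varepsilon^2\sum_{i=1}^n\log(4n/i)\leq Cn^2\varepsilon^2.
$$
By Markov's inequality, the inner sum is at most $\varepsilon n$ for all but $C\varepsilon n$ of these $k$. Now~\eqref{eq:Jk} completes the proof.
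\end{proof}

\end{document}
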